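\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}
\title{Unpenalized maximum likelihood is optimal\\ for sparse Poisson inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing guarantees for sparse Poisson inverse problems either require intensities bounded away from zero, or replace the likelihood by a least squares criterion whose noise level is set by the brightest part of the signal. This paper shows that the nonnegative maximum likelihood estimator, with no penalty and no tuning parameter, avoids both limitations. For an $n\times p$ sensing matrix with i.i.d.\ entries drawn from any nonconstant, bounded, nonnegative law, it (a) attains the minimax rate $s\log(ep/s)/n$ in squared Hellinger distance at every $s$-sparse signal, whatever its intensity or dynamic range, and (b) recovers the signal itself with errors governed by the Fisher information of each coordinate. For matrices of density $q$, the Hellinger bound needs only of order $(s+1/q)\log p$ measurements. The underlying risk bound holds for any design with independent rows. It also applies to Poisson random convolution, where, if there are few parents, it allows sparsity up to order $p/\log p$.
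\end{abstract}

\section{Introduction}
Emission tomography, single-pixel imaging \cite{Duarte} and the study of distances between genomic motifs \cite{Sansonnet} lead to the same statistical problem. A nonnegative vector with few large entries passes through a known nonnegative matrix and is observed in Poisson noise. The classical estimator maximizes the likelihood over nonnegative vectors. This is a convex program, solved in the limit by the Richardson--Lucy or EM iteration \cite{VSK}.

The theory of sparse recovery has mostly gone around this estimator, because the Poisson log-likelihood is singular at zero intensity. The bounds of \cite{RWHM,JRW} concern $\ell_0$-type penalized likelihoods and need intensities bounded away from zero. The $\ell_1$-constrained likelihood of \cite{Rohban} is analyzed with known positive baseline rates, which enter the bounds. The LASSO analysis of \cite{LR} concerns matrices whose entries are all of comparable size. Hunt, Reynaud-Bouret, Rivoirard, Sansonnet and Willett \cite{HRRSW} removed the lower bound on the intensities by giving up the likelihood. They recenter the problem and solve a LASSO with data-dependent weights, which comes close to least squares on the true support. In their simulations the benchmark is the \emph{maximum likelihood} estimator on the true support, and their theory does not reach it. This leaves a basic question. Can a tractable method have the accuracy of the likelihood without knowing the support and without a lower bound on the intensities?

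We show that the maximum likelihood estimator (MLE) itself does so, up to the usual logarithmic price for an unknown support. It is known that nonnegativity can replace a penalty for noiseless data \cite{DT} and for least squares \cite{Meinshausen,SH,KJ}. For likelihoods, sparsity of the maximizer is studied in \cite{PV,Bing}, and \cite{DS} obtains sparse oracle inequalities for mixtures under a compatibility condition and bounds on the densities. To our knowledge, the present paper gives the first optimal sparse rate for the Poisson MLE that is free of any assumption on the intensities.

\subsection{Problem formulation}
We observe a matrix $A\in\R_+^{n\times p}$ with rows $a_1,\dots,a_n$ and, conditionally on $A$, independent counts
\[
Y_i\sim\mathcal P(\mu_i),\qquad \mu_i=\langle a_i,x^*\rangle,\qquad i=1,\dots,n,
\]
where $x^*\in\R_+^p$ is unknown. Any number of the $\mu_i$ may vanish or be arbitrarily small. We measure the fit on the observed rows by
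\[
H^2(x,x^*)=\sum_{i=1}^n\Big(\sqrt{\langle a_i,x\rangle}-\sqrt{\mu_i}\Big)^2 .
\]
When the rows are i.i.d.\ copies of a vector $a$, we also use the squared Hellinger distance between the laws of one observation $(a_i,Y_i)$:
\[
h^2(x,x^*)=1-\E\exp\Big(-\tfrac12\big(\sqrt{\langle a,x\rangle}-\sqrt{\langle a,x^*\rangle}\big)^2\Big).
\]

\subsection{Maximum likelihood for Poisson inverse problems}
The only estimator in this paper is
\begin{equation}\label{mle}
\wh x\in\argmax_{x\in\R_+^p}\ \sum_{i=1}^n\big(Y_i\log\langle a_i,x\rangle-\langle a_i,x\rangle\big),
\end{equation}
with $0\log0=0$. A maximizer exists almost surely, and our bounds hold for all maximizers at once.

Suppose that the entries of $A$ are i.i.d.\ with a nonconstant law on $[0,1]$. Our main result, Theorem~\ref{th:iid}, implies that for all $n$, $p$, $s$ and every $s$-sparse $x^*\ge0$,
\begin{equation}\label{headline}
h^2(\wh x,x^*)\le C\,\frac{s\log(ep/s)}{n}
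\end{equation}
with probability at least $1-(s/p)^2/10$. The constant $C$ depends only on the law of the entries. Proposition~\ref{pr:lower} gives a matching lower bound for all estimators. Theorem~\ref{th:iid} also bounds $\wh x-x^*$ in norms weighted by the Fisher information, covers approximately sparse signals, and allows the density of $A$ to tend to zero.

\subsection{The role of nonnegativity and of dark measurements}
Consider Bernoulli$(1/2)$ masks and a scene with one very bright pixel and several faint ones. Half of the masks block the bright pixel, and these dark measurements carry almost all the information about the faint pixels. Least squares gives them the same weight as the others. The noise of the bright pixel then spreads over all coordinates, and weighting the \emph{columns} of $A$ does not prevent this. The likelihood weights the \emph{rows}, roughly by $1/\mu_i$.

These row weights also supply the penalty. For any $\tau>0$,
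\begin{equation}\label{self}
\sum_i\frac{\langle a_i,x-x^*\rangle}{\mu_i+\tau}=\sum_k\Big(\sum_i\frac{a_{ik}}{\mu_i+\tau}\Big)(x_k-x^*_k).
\end{equation}
The left side is small if $x$ fits the data. Off the support of $x^*$, the right side is a weighted $\ell_1$ norm of $x$. For binary matrices and $\tau\to0$, the weights are the diagonal entries of the Fisher information.

The difficulty is that $1/\mu_i$ is unbounded and depends on the row $a_i$ in a way dictated by $x^*$. Restricted eigenvalue conditions on $A$ do not control this weighted geometry. We handle it in Section~\ref{sec:iid} by writing the weighted law of a row as a mixture of product measures.

\subsection{Organization of the paper}
Section~\ref{sec:general} gives a risk bound for any design with independent rows, and Section~\ref{sec:test} a method for checking its main assumption. Sections~\ref{sec:iid} and~\ref{sec:conv} treat compressive imaging and random convolution, the two settings of \cite{HRRSW}. Proofs are in the appendices.

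\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\lesssim_\kappa b$ if $C$ depends only on $\kappa$. For a candidate $x\in\R_+^p$ we put $\Delta=x-x^*$ and $u_i=\langle a_i,\Delta\rangle$. We use the convention $0/0=0$.

\section{Theoretical performance bounds for the MLE}\label{sec:general}
In this section the rows of $A$ are independent and take values in $[0,1]^p$. Deterministic matrices are a special case. Fix a level $\tau>0$ and an integer $j\in\{1,\dots,p\}$, and put
\[
\eta=\tau\wedge1,\qquad \ell=\log(e^2p/j).
\]
These parameters, like the weights below, appear only in the analysis and may depend on $x^*$. Define
\[
I_k=\sum_i\E\frac{a_{ik}^2}{\mu_i+\tau},\qquad
N_\tau=\sum_i\E\big[(\mu_i\wedge1)\1_{\{\mu_i\le\tau\}}\big].
\]
The first is a regularized Fisher information. The second counts the informative measurements below level $\tau$. We measure curvature by
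\[
\Psi(x)=\sum_i\E\,\varphi(\mu_i,u_i),\qquad
\varphi(\mu,u)=\frac{u^2}{\mu+|u|\sqrt{1+\mu+\tau}} ,
\]
where $x$ is held fixed in the expectation. For positive weights $w_k$, let
\[
\|\Delta\|_w=\sum_kw_k|\Delta_k|+\sqrt j\,\Big(\sum_kw_k^2\Delta_k^2\Big)^{1/2}.
\]

\medskip\noindent{\sc Assumption Weights.} For every $k$,
\[
w_k\ge\sqrt{\ell I_k}+\frac{\ell}{\sqrt{\eta(x_k^*+\tau)}} .
\]

\noindent{\sc Assumption Curvature$(K,R)$.} For every $x\in\R_+^p$,
\[
\|x-x^*\|_w\le\frac{\Psi(x)}{K}+\frac R2 .
\]

\begin{theorem}\label{th:general}
There is an absolute constant $K\ge1$ with the following property. If $R\ge N_\tau+\ell$ and Assumptions Weights and Curvature$(K,R)$ hold, then with probability at least $1-(j/p)^2/10$,
\[
\|\wh x-x^*\|_w\le R\qquad\text{and}\qquad H^2(\wh x,x^*)+\Psi(\wh x)\lesssim R .
\]
\end{theorem}

The term $N_\tau$ takes the place of a lower bound on the intensities. The proof starts from the basic inequality for convex models of van de Geer \cite{vdG00}, whose bounded score is also central to $\rho$-estimation \cite{BB}. It then uses contraction and localization by convexity, as in \cite{vdG08}.

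\section{Checking curvature with test functions}\label{sec:test}
Assumption Curvature asks for a lower bound on a convex function. We obtain such bounds by duality.

\begin{lemma}\label{le:test}
Let $t\ge\tau$. For each $i$, let $z_i$ be a function of $a_i$ such that
\begin{equation}\label{adm}
|z_i|\le\frac13\sqrt{\frac{t\wedge1}{\mu_i+t}} .
\end{equation}
Then, for every $x\in\R_+^p$,
\[
\sum_i\E[z_iu_i]\le\Psi(x)+\sum_i\E[\mu_iz_i^2].
\]
\end{lemma}

We call the left side the \emph{gain} of the test function and the last sum its \emph{cost}. The test function may depend on $x$. In each case study we build test functions whose gain dominates $\|\Delta\|_w$ and whose cost is of order $s\ell$.

\section{Case study: Photon-limited compressive imaging}\label{sec:iid}
Let the entries of $A$ be i.i.d.\ copies of a variable $\alpha\in[0,1]$ such that
\begin{equation}\label{law}
q=\P(\alpha>0)>0,\qquad \Var(\alpha)\ge\kappa q,\qquad \kappa>0.
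\end{equation}
Bernoulli$(q)$ masks with $q\le1/2$ satisfy this with $\kappa=1/2$. After rescaling, every nonconstant bounded nonnegative law satisfies it for some $\kappa$.

\subsection{Information and the dark level}
Let $a=(\alpha_1,\dots,\alpha_p)$ be a generic row, $\mu=\langle a,x^*\rangle$ and $\mu_{-k}=\mu-\alpha_kx_k^*$. For $t>0$ define
\[
F_k(t)=nq\,\E\frac1{x_k^*+\mu_{-k}+t},\qquad B(t)=n\,(t\wedge1)\,\E e^{-\mu/t}.
\]
If a known background $t$ is added to every intensity, the Fisher information for $x_k^*$ lies between $\kappa F_k(t)$ and $F_k(t)$; see \eqref{F2}. The function $B$ is a smoothed count of the measurements below level $t$. It is continuous and nondecreasing, with limits $0$ at $0$ and $n$ at infinity.

\subsection{Assumption Curvature holds}
The key step is the following inequality, whose constant does not depend on $x^*$.

\begin{proposition}\label{pr:curv}
Let $c_0=10^{-4}$ and $t\ge\tau$. Let $y\in\R_+^p$ satisfy $\max_ky_k^2\le c_0\,qB(t)$ and $\sum_ky_k^2\le c_0B(t)$. Then, for every $x\in\R_+^p$,
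\[
\frac\kappa9\sum_ky_k\sqrt{F_k(t)}\,|\Delta_k|\le\Psi(x)+\sum_ky_k^2 .
\]
\end{proposition}

The proof rests on the identity
\[
\frac1{\mu+t}=\int_0^\infty e^{-\theta(\mu+t)}\,d\theta .
\]
Weighting a row by $e^{-\theta\mu}$ keeps its coordinates independent. We build a test function for each $\theta$ and integrate over $\theta$. All brightness scales are then treated together, with no loss in their number.

\subsection{Rates for the MLE}
\begin{theorem}\label{th:iid}
Assume \eqref{law}. There is a constant $C_0\ge1$, depending only on $\kappa$, such that the following holds. Let $s\in\{1,\dots,p\}$ and
\[
j=\lceil sq\rceil,\qquad \ell=\log(e^2p/j),\qquad B_0=C_0(s+1/q)\,\ell .
\]
Assume that $n\ge3B_0$, and let $\tau$ be the smallest solution of $B(\tau)=B_0$. Suppose that
\begin{equation}\label{eff}
\sum_k\min\Big\{1,\ x_k^*\sqrt{F_k(\tau)/\ell}\Big\}\le s ,
\end{equation}
which is always true if $x^*$ has at most $s$ nonzero entries. Put $\bar s=s$ in that case and $\bar s=s+1/q$ otherwise. Then, with probability at least $1-(j/p)^2/10$,
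\begin{align}
n\,h^2(\wh x,x^*)+H^2(\wh x,x^*)&\lesssim_\kappa\bar s\,\ell,\label{ra}\\
\sum_k\sqrt{F_k(\tau)}\,|\wh x_k-x_k^*|&\lesssim_\kappa\bar s\sqrt\ell,\label{rb}\\
\sum_kF_k(\tau)\,(\wh x_k-x_k^*)^2&\lesssim_\kappa\bar s\,\ell/q .\label{rc}
\end{align}
\end{theorem}

For a fixed law of $\alpha$, the condition $n\ge3B_0$ fails only when $n$ is at most a constant times $s\log(ep/s)$. Since $h^2\le1$, the bound \eqref{headline} follows for all $n$. It cannot be improved by more than a constant.

\begin{proposition}\label{pr:lower}
Assume \eqref{law}, $sq\ge1$ and $p\ge e^{12}s$. For every estimator $\widetilde x\in\R_+^p$ there is an $s$-sparse $x^*\ge0$ such that, with probability at least $1/2$,
\[
h^2(\widetilde x,x^*)\gtrsim_\kappa\min\{1,\ s\log(p/s)/n\}.
\]
\end{proposition}

\subsection{Comparison with the oracle}
Let $x^*$ have exactly $s$ nonzero entries, and consider the experiment with background $\tau$. By the Cram\'er--Rao inequality, an unbiased estimator of $x_k^*$ has variance at least $1/F_k(\tau)$ there, even if all other coordinates are known. So the left side of \eqref{rc} has expectation at least $s$ for any unbiased oracle. For fixed $q$, the MLE is within a factor of order $\log(ep/s)$ of this value at every signal. For every $q$, \eqref{rb} says that the total error, measured in oracle standard deviations, is of order at most $s\sqrt\ell$. The level $\tau$ is not an assumption on the model. It affects only the darkest measurements, and it tends to zero as $n\to\infty$ with everything else fixed.

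For Bernoulli masks the bound can be made explicit.

\begin{corollary}\label{co}
Let $A$ be Bernoulli$(q)$ with $q\le1/2$, and let $x^*$ be $s$-sparse. Let $b_r$ be the sum of the entries of $x^*$ other than the $r$ largest, and put $n_r=n(1-q)^r$. On the event of Theorem~\ref{th:iid}, for every integer $r\ge0$ such that $qn_r\ge3B_0$,
\[
\sum_k\frac{(\wh x_k-x_k^*)^2}{x_k^*+qb_r+B_0/(qn_r)}\lesssim\frac{s\ell}{qn_r}.
\]
\end{corollary}

Take $q=1/2$ and $n\ge12B_0$. The choice $r=0$ gives
\[
\|\wh x-x^*\|_2^2\lesssim\frac{s\ell}{n}\Big(\|x^*\|_1+\frac{s\ell}n\Big).
\]
If $x_1^*$ is the largest entry, the choice $r=1$ gives
\begin{equation}\label{faint}
\sum_{k\ge2}(\wh x_k-x_k^*)^2\lesssim\frac{s\ell}{n}\Big(\sum_{k\ge2}x_k^*+\frac{s\ell}n\Big),
\end{equation}
\emph{however large $x_1^*$ is}.

\subsection{Comparison with previous rate results for Poisson CS}
For Bernoulli$(q)$ masks, the weighted LASSO of \cite{HRRSW} satisfies
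\[
\|\wh x^{\rm WL}-x^*\|_2^2\lesssim\frac{\log p}n\Big(\frac{\|x^*\|_1}q+s\|x^*\|_1+\frac{s\|x^*\|_1^2\log p}n+\frac{s\log p}{nq^2}\Big)
\]
when $n\gg(s/q^2+1/q^3)\log p$. Theorem~\ref{th:iid} needs only $n\gtrsim(s+1/q)\log p$, and no term quadratic in the intensity appears.

The main difference concerns faint coordinates. All the weights in \cite{HRRSW} are of order at least $(\|x^*\|_1\log p/n)^{1/2}$. Their least squares oracle is driven by scores whose variance is of order at least $\|x^*\|_1/n$ in every coordinate. Both quantities diverge with $x_1^*$, while \eqref{faint} does not depend on it. The gain is therefore unbounded.

The likelihood bounds of \cite{RWHM,JRW} have the same form as \eqref{ra}, for estimators that search over supports and matrices whose entries are bounded away from zero. For signals sparse in the canonical basis, neither restriction is needed.

\section{Case study: Poisson random convolution in genomics}\label{sec:conv}
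In the model of \cite{HRRSW}, $m$ parents $U_1,\dots,U_m$ are independent and uniform on $\mathbb Z/p\mathbb Z$. Each parent has a Poisson number of children at distance $k$, with mean $x_k^*$. We observe the parents and the number of children at each site, but not the parentage. Thus $n=p$, and the entry of $A$ in row $v$ and column $k$ is $\#\{i:U_i+k=v\}$. The rows are dependent, so we apply Theorem~\ref{th:general} conditionally on the parents.

\begin{theorem}\label{th:conv}
There is an absolute constant $C_1$ such that the following holds. Let $x^*$ be $s$-sparse, with $s\ge1$ and $16sm\le p$. Put $\ell=\log(e^2p)$ and $r=\lceil3\log p/\log(p/m)\rceil$. If $m\ge C_1r\ell$, then with probability at least $1-3p^{-2}$,
\[
H^2(\wh x,x^*)\lesssim rs\ell,\qquad
\sum_k\frac{|\wh x_k-x_k^*|}{\sqrt{x_k^*+\ell/m}}\lesssim rs\sqrt{\frac\ell m}.
\]
\end{theorem}

The factor $r$ is bounded when $m\le p^{1-c}$ for a fixed $c>0$. With observed parentage, the standard deviation in coordinate $k$ would be $\sqrt{x_k^*/m}$, so the MLE loses only logarithmic factors. The weighted LASSO analysis in \cite{HRRSW} assumes $s\ll\sqrt p/\log^3p$ and $m\gtrsim\sqrt p\log p$. Theorem~\ref{th:conv} allows $m$ of order $\log p$ and $s$ of order $p/\log p$. Its proof uses rows met by at most one active column, an idea familiar from expander-based sensing \cite{Expander}.

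\section{Discussion and Conclusions}
For random nonnegative masks, the Poisson likelihood needs no recentering, no weights and no penalty. Nonnegativity supplies an $\ell_1$ constraint with the appropriate weights, and the curvature of the likelihood adapts to every brightness scale of the signal. The resulting estimator is minimax in Hellinger distance and close to the Cram\'er--Rao bound in the Fisher norm.

Several questions remain. Our bounds weight each coordinate by its information, and they do not show that the plain Euclidean error on the few brightest coordinates matches the oracle. They hold for each fixed $x^*$, rather than for all signals on one event. For random convolution, the regime $sm\gg p$, part of which is covered in \cite{HRRSW}, would need a version of Proposition~\ref{pr:curv} for dependent rows. Finally, sparsity in a basis other than the canonical one cannot be enforced by nonnegativity alone.

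\appendix
\section{Proofs of the bounds of Sections~\ref{sec:general} and~\ref{sec:test}}

\subsection{Proof of Theorem~\ref{th:general}}
For $x\in\R_+^p$ put $\nu_i=\langle a_i,x\rangle$ and
\[
f_i=\frac{\nu_i-\mu_i}{\nu_i+\mu_i}\in[-1,1],\qquad T(x)=\sum_i(\nu_i+\mu_i)f_i^2 .
\]
We have $H^2(x,x^*)\le T(x)$. Since $\nu_i+\mu_i\le2(\mu_i+|u_i|)$, we also have $\sum_i\varphi(\mu_i,u_i)\le2T(x)$.

\paragraph{The basic inequality.}
Let $x$ lie on the segment from $x^*$ to $\wh x$. The log-likelihood is concave and maximal at $\wh x$, so it is nondecreasing along this segment. Its derivative at $(x+x^*)/2$ in the direction $\Delta$ is therefore nonnegative, that is, $\sum_i(2Y_if_i-u_i)\ge0$. Rows with $\mu_i=0$ cause no difficulty, because $Y_i=0$ there. As $u_i-2\mu_if_i=(\nu_i+\mu_i)f_i^2$, we get
\[
T(x)\le2\sum_i(Y_i-\mu_i)f_i .
\]
Let $\chi_i=\min\{|Y_i-\mu_i|,(Y_i-\mu_i)^2/\mu_i\}$. Using either $|f_i|\le1$ or completion of the square gives $2(Y_i-\mu_i)f_i\le\frac12(\nu_i+\mu_i)f_i^2+2\chi_i$. We apply this to the rows with $\mu_i\le\tau$ and obtain
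\begin{equation}\label{basic}
T(x)\le4\sum_{\mu_i\le\tau}\chi_i+4\sum_{\mu_i>\tau}(Y_i-\mu_i)f_i .
\end{equation}

\paragraph{The dark rows.}
Bernstein's inequality for Poisson variables gives $\P(\chi_i\ge y\mid A)\le2e^{-3y/8}$, and hence $\E[e^{\chi_i/4}\mid A]\le5$. If $\mu_i\le1$, the bound $\chi_i\le Y_i+\mu_i$ gives $\E[e^{\chi_i/4}\mid A]\le1+\mu_i$. In both cases this expectation is at most $1+4(\mu_i\wedge1)$. By independence of the rows,
\[
\E\exp\Big(\frac14\sum_{\mu_i\le\tau}\chi_i\Big)\le e^{4N_\tau}.
\]
So the first sum in \eqref{basic} is at most $16N_\tau+8\ell\le16R$ with probability at least $1-e^{-2\ell}$.

\paragraph{Two suprema.}
Let $\mathcal D=\{x\in\R_+^p:\|x-x^*\|_w\le R\}$ and
\[
V_1=\sup_{x\in\mathcal D}\Big|\sum_{\mu_i>\tau}(Y_i-\mu_i)f_i\Big|,\qquad
V_2=\sup_{x\in\mathcal D}\Big|\sum_i\varphi(\mu_i,u_i)-\Psi(x)\Big| .
\]
We claim that
\begin{equation}\label{sup}
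\|V_1\|_{L^\ell}+\|V_2\|_{L^\ell}\lesssim R .
\end{equation}
Let $\varepsilon_i$ be independent random signs. The contraction principle \cite[Theorem 4.12]{LT} states that, for $1$-Lipschitz functions $g_i$ vanishing at $0$ and $v$ ranging over a bounded subset of $\R^n$,
\[
\Big\|\sup_v\Big|\sum_i\varepsilon_ig_i(v_i)\Big|\Big\|_{L^\ell}\le2\Big\|\sup_v\Big|\sum_i\varepsilon_iv_i\Big|\Big\|_{L^\ell}.
\]
Let $Y'$ be an independent copy of $Y$ given $A$. By Jensen's inequality and symmetry, we may replace $Y_i-\mu_i$ by $\varepsilon_i(Y_i-Y_i')$ when bounding $\|V_1\|_{L^\ell}$. Moreover $f_i=g(u_i/\mu_i)$, where $g(v)=v/(2+v)$ is $2$-Lipschitz on $[-1,\infty)$. For $V_2$ we symmetrize over the rows, and use that $\varphi(\mu_i,\cdot)$ is Lipschitz with constant $\sigma_i=(1+\mu_i+\tau)^{-1/2}$. Applying the contraction principle conditionally on $(A,Y,Y')$ gives
\[
\|V_d\|_{L^\ell}\le4\Big\|\sup_{x\in\mathcal D}\Big|\sum_k\Delta_kG_{d,k}\Big|\Big\|_{L^\ell},\qquad d=1,2,
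\]
where
\[
G_{1,k}=\sum_{\mu_i>\tau}\varepsilon_i(Y_i-Y_i')\frac{a_{ik}}{\mu_i},\qquad
G_{2,k}=\sum_i\varepsilon_i\sigma_ia_{ik}.
\]

Put $m_k=x_k^*+\tau$. Since $\mu_i\ge a_{ik}x_k^*$ and $a_{ik}\le1$,
\[
\frac{a_{ik}^2}{\mu_i+\tau}\le\frac{a_{ik}}{\mu_i+\tau}\le\frac1{m_k}.
\]
Let $|\lambda|\le\frac12\sqrt{\eta m_k}$ and $\zeta_i=4\lambda^2a_{ik}^2/(\mu_i+\tau)$, so that $\zeta_i\le1$. If $\mu_i>\tau$, then $|\lambda|a_{ik}/\mu_i\le\sqrt{\eta/m_k}\le1$. Given $A$, the $i$th term of $G_{1,k}$ therefore has moment generating function
\[
\exp\big(2\mu_i(\cosh(\lambda a_{ik}/\mu_i)-1)\big)\le e^{\zeta_i}\le1+2\zeta_i .
\]
For the $i$th term of $G_{2,k}$ we have $\cosh(\lambda\sigma_ia_{ik})\le1+\zeta_i$. Averaging over the independent rows gives $\log\E e^{\lambda G_{d,k}}\le8\lambda^2I_k$. Consequently
\[
\|G_{d,k}\|_{L^\ell}\lesssim\sqrt{\ell I_k}+\ell/\sqrt{\eta m_k}\le w_k .
\]

Fix $d$, let $\gamma_k=|G_{d,k}|/w_k$, and let $\bar\gamma$ be the root mean square of the $j$ largest $\gamma_k$. We use Cauchy--Schwarz on these $j$ indices and $\gamma_k\le\bar\gamma$ on the others. This gives $|\sum_k\Delta_kG_{d,k}|\le\bar\gamma\,\|\Delta\|_w$. As $\ell\ge2$, we have $\bar\gamma^\ell\le j^{-1}\sum_k\gamma_k^\ell$, so $\|\bar\gamma\|_{L^\ell}\lesssim(p/j)^{1/\ell}\le e$. This proves \eqref{sup}.

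\paragraph{Conclusion.}
By Markov's inequality, $V_d\le e^2\|V_d\|_{L^\ell}$ with probability at least $1-e^{-2\ell}$. All three bounds thus hold with probability at least $1-3e^{-2\ell}\ge1-(j/p)^2/10$. On this event, \eqref{basic} and $\Psi\le2T+V_2$ give
\[
T(x)+\Psi(x)\le K_1R
\]
for every $x\in\mathcal D$ on the segment from $x^*$ to $\wh x$, with an absolute constant $K_1\ge1$. Set $K=3K_1$. If $\wh x\notin\mathcal D$, the segment contains a point with $\|x-x^*\|_w=R$. Assumption Curvature then gives $R\le R/3+R/2$, which is false. Hence $\wh x\in\mathcal D$, and the theorem follows.\hfill$\square$

\subsection{Proof of Lemma~\ref{le:test}}
Put $c=\sqrt{1+\mu_i+\tau}$. Since $(t\wedge1)(1+\mu_i+t)\le2(\mu_i+t)$ and $t\ge\tau$, condition \eqref{adm} implies $c|z_i|\le1/2$. Dropping the index $i$, we have
\[
zu(\mu+c|u|)-u^2\le\mu|z||u|-u^2/2\le\mu^2z^2/2\le\mu z^2(\mu+c|u|).
\]
Hence $zu\le\varphi(\mu,u)+\mu z^2$. Take expectations and sum over $i$.\hfill$\square$

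\section{Validation of assumptions for the masks of Section~\ref{sec:iid}}
We first record two facts. From $1/(1+y)\ge e^{-y}$ we get
\begin{equation}\label{F1}
F_k(t)\ge\frac{nq}{x_k^*+t}\,\E e^{-\mu/t}=\frac{qB(t)}{(t\wedge1)(x_k^*+t)} .
\end{equation}
Next, $\alpha_k$ is independent of $\mu_{-k}$, and $\E\alpha^2\ge\kappa q$. For $\alpha\in[0,1]$, $x\ge0$ and $y>0$,
\[
\frac{\alpha^2}{x+y}\le\frac{\alpha^2}{\alpha x+y}\le\frac{\alpha}{\alpha x+y}\le\frac{\1_{\{\alpha>0\}}}{x+y}.
\]
Therefore
\begin{equation}\label{F2}
\kappa F_k(t)\le n\E\frac{\alpha_k^2}{\mu+t}\le n\E\frac{\alpha_k}{\mu+t}\le F_k(t).
\end{equation}

\subsection{Proof of Proposition~\ref{pr:curv}}
Write $F_k=F_k(t)$ and $B=B(t)$. For $\theta>0$ let $Z(\theta)=\E e^{-\theta\mu}$, and let $\P_\theta$ be the law of the row $a$ with density $e^{-\theta\mu}/Z(\theta)$. Its coordinates are independent. Put
\[
S_\theta=\{k:\theta(x_k^*+t)\le1\}.
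\]
For $k\in S_\theta$, the density of the $k$th marginal of $\P_\theta$ relative to the law of $\alpha$ lies in $[1/e,e]$. Hence
\begin{equation}\label{var}
\kappa q/e\le\Var_\theta(\alpha_k)\le eq\qquad(k\in S_\theta).
\end{equation}

\paragraph{The test function.}
Let
\[
v_k=\sign(\Delta_k)\frac{y_k}{\sqrt{F_k}},\qquad
L_\theta=\sum_{k\in S_\theta}v_k(\alpha_k-\E_\theta\alpha_k),\qquad
c_\theta=\frac1{12}\sqrt{\frac{t\wedge1}\theta}.
\]
Let $\bar L_\theta$ be $L_\theta$ clipped to $[-c_\theta,c_\theta]$, and define
\[
z(a)=\int_0^\infty e^{-\theta(\mu+t)}\big(\bar L_\theta-\E_\theta\bar L_\theta\big)\,d\theta .
\]
Then
\[
|z|\le2\int_0^\infty e^{-\theta(\mu+t)}c_\theta\,d\theta=\frac{\sqrt\pi}6\sqrt{\frac{t\wedge1}{\mu+t}},
\]
so \eqref{adm} holds.

\paragraph{Its cost.}
By Cauchy--Schwarz, $\mu z^2\le\int_0^\infty e^{-\theta(\mu+t)}(\bar L_\theta-\E_\theta\bar L_\theta)^2d\theta$. Clipping does not increase the variance. By \eqref{F2},
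\[
n\E[\mu z^2]\le n\int_0^\infty e^{-\theta t}Z(\theta)\sum_kv_k^2\,\E_\theta\alpha_k^2\,d\theta
=\sum_kv_k^2\,n\E\frac{\alpha_k^2}{\mu+t}\le\sum_ky_k^2 .
\]

\paragraph{Its gain.}
By Fubini's theorem,
\[
n\E[z\langle a,\Delta\rangle]=n\int_0^\infty e^{-\theta t}Z(\theta)\sum_{k\in S_\theta}\Delta_k\Cov_\theta(\bar L_\theta,\alpha_k)\,d\theta ,
\]
because the coordinates outside $S_\theta$ are independent of $\bar L_\theta$. For $k\in S_\theta$, \eqref{F1} gives $v_k^2\le144\,c_\theta^2y_k^2/(qB)$. The assumptions on $y$ and \eqref{var} then yield
\[
|v_k|\le c_\theta/2,\qquad \Var_\theta(L_\theta)\le c_\theta^2/8 .
\]
Fix $k\in S_\theta$ and condition on the other coordinates. Then $\bar L_\theta$ is monotone in $\alpha_k$ in the direction of $v_k$, so $\Delta_k$ times the conditional covariance is nonnegative. By Chebyshev's inequality, with probability at least $1/2$ the other terms of $L_\theta$ sum to at most $c_\theta/2$ in absolute value. In that case no clipping occurs, and the conditional covariance is $v_k\Var_\theta(\alpha_k)$. Thus
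\[
\Delta_k\Cov_\theta(\bar L_\theta,\alpha_k)\ge\frac{\kappa q}{2e}\,|v_k\Delta_k| .
\]
Finally, put $m=x_k^*+t$ and $Z_k(\theta)=\E e^{-\theta\mu_{-k}}$. We have $e^{-\theta t}Z(\theta)\ge e^{-\theta m}Z_k(\theta)$, and $Z_k$ is nonincreasing. Hence
\[
nq\int_0^{1/m}e^{-\theta t}Z(\theta)\,d\theta\ge(1-e^{-1})\,nq\int_0^\infty e^{-\theta m}Z_k(\theta)\,d\theta=(1-e^{-1})F_k .
\]
Since $(1-e^{-1})/(2e)\ge1/9$, the gain is at least $\frac\kappa9\sum_ky_k\sqrt{F_k}|\Delta_k|$. Lemma~\ref{le:test} concludes the proof.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:iid}}
Let $\beta\ge1$ be a constant to be chosen, and set $C_0=\beta^2/c_0$. Note that $qB_0\ge C_0j\ell$ and $j\le s$. Write
\[
F_k=F_k(\tau),\qquad w_k=2\sqrt{\ell F_k},\qquad e_k=\sqrt{F_k}\,|\Delta_k| .
\]
Assumption Weights follows from \eqref{F1}, \eqref{F2} and $qB_0\ge\ell$.

We distinguish two cases. In the \emph{sparse case}, $x^*$ has at most $s$ nonzero entries and $sq\le1/2$. Then $\P(\mu>0)\le sq\le1/2$, so $n\eta\le2B_0<n$ and $\tau<1$. In the \emph{remaining case}, $s+1/q\le3\bar s$.

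\paragraph{The dark rows.}
We have $N_\tau\le n\eta\,\P(0<\mu\le\tau)$. In the sparse case this is at most $2B_0sq\le3C_0s\ell$. In the remaining case it is at most $eB(\tau)\le9C_0\bar s\ell$.

\paragraph{The large coordinates.}
Let $S=\{k:(x_k^*)^2F_k>\ell\}$. By \eqref{eff},
\[
|S|\le s,\qquad \sum_{k\notin S}x_k^*\sqrt{F_k}\le s\sqrt\ell .
\]
Apply Proposition~\ref{pr:curv} with $t=\tau$, first to $y=\beta\sqrt\ell\,\1_S$ and then to $y=\beta\sqrt{j\ell}\,(e_k)_k/\|(e_k)_k\|_2$. Both choices are allowed by the definition of $C_0$. We obtain
\begin{equation}\label{on}
\frac{\kappa\beta\sqrt\ell}9\max\Big\{\sum_{k\in S}e_k,\ \sqrt j\,\Big(\sum_ke_k^2\Big)^{1/2}\Big\}\le\Psi(x)+\beta^2s\ell .
\end{equation}

\paragraph{The small coordinates.}
Here we use \eqref{self}. Let
\[
W=n\E\frac1{\mu+\tau},\qquad J_k=n\E\frac{\alpha_k}{\mu+\tau},\qquad z=\frac{\beta\sqrt\ell}{(\mu+\tau)\sqrt{qW}} .
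\]
As in \eqref{F1}, $W\ge B_0/(\eta\tau)$. So $z^2(\mu+\tau)/\eta\le\beta^2\ell/(qB_0)\le c_0$, and \eqref{adm} holds with $t=\tau$.

The cost of $z$ is
\[
\frac{\beta^2\ell}{qW}\,n\E\frac{\mu}{(\mu+\tau)^2}\le\frac{\beta^2\ell}q .
\]
In the sparse case the expectation is at most $sq/\tau$ and $W\ge n/(2\tau)$, so the cost is at most $2\beta^2s\ell$. In both cases it is at most $3\beta^2\bar s\ell$.

The gain of $z$ is $\beta\sqrt\ell\sum_kJ_k\Delta_k/\sqrt{qW}$. For all $k$ we have $J_k\le F_k\le qW$, so $J_k/\sqrt{qW}\le\sqrt{F_k}$. If $x_k^*>\tau$, then \eqref{F1} gives $(x_k^*)^2F_k\ge qB_0/2>\ell$. Therefore every $k\notin S$ has $x_k^*\le\tau$, and hence $F_k\ge qW/2$. By \eqref{F2}, $J_k/\sqrt{qW}\ge\frac\kappa2\sqrt{F_k}$ for these $k$. Nonnegativity of $x$ gives $\Delta_k\ge|\Delta_k|-2x_k^*$. Lemma~\ref{le:test} now yields
\begin{equation}\label{off}
\beta\sqrt\ell\,\Big(\frac\kappa2\sum_{k\notin S}e_k-\sum_{k\in S}e_k-2s\sqrt\ell\Big)\le\Psi(x)+3\beta^2\bar s\ell .
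\end{equation}

\paragraph{Conclusion.}
Together, \eqref{on} and \eqref{off} give
\[
\beta\|\Delta\|_w\le C_\kappa\big(\Psi(x)+\beta^2\bar s\ell\big)\qquad\text{for all }x\in\R_+^p,
\]
where $C_\kappa\ge1$ depends only on $\kappa$. Choose $\beta=C_\kappa K$. Then Theorem~\ref{th:general} applies with $R$ equal to $\bar s\ell$ times a constant depending only on $\kappa$. On its event,
\begin{equation}\label{out}
\|\wh x-x^*\|_w+H^2(\wh x,x^*)+\Psi(\wh x)\lesssim_\kappa\bar s\ell .
\end{equation}
This gives \eqref{rb} and the bound on $H^2$. It also gives \eqref{rc}, because $\bar s/j\le2/q$.

It remains to bound $h^2$. For $\nu=\mu+u\ge0$,
\[
1-e^{-(\sqrt\nu-\sqrt\mu)^2/2}\le\min\Big\{1,\frac{u^2}{\mu+|u|}\Big\}.
\]
If $\tau\le1\vee\mu$, then
\[
\varphi(\mu,u)\ge\frac12\min\Big\{\frac{u^2}\mu,\ \frac{|u|}{\sqrt{3(1\vee\mu)}}\Big\}\ge\frac14\min\Big\{1,\frac{u^2}{\mu+|u|}\Big\},
\]
as one checks separately for $\mu\le1$ and $\mu>1$. Hence
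\[
n\,h^2(x,x^*)\le4\Psi(x)+n\,\P(\mu<\tau)\1_{\{\tau>1\}}\le4\Psi(x)+eB_0\1_{\{\tau>1\}} .
\]
The last term vanishes in the sparse case and is $\lesssim_\kappa\bar s\ell$ in the remaining case. With \eqref{out}, this proves \eqref{ra}.\hfill$\square$

\subsection{Proof of Corollary~\ref{co}}
Let $t=qb_r+3B_0/(qn_r)$. With probability $(1-q)^r$, a row vanishes on the $r$ largest coordinates of $x^*$. Given this event, $\mu$ has mean $qb_r$. Jensen's inequality gives
\[
B(t)\ge\frac{n_r(t\wedge1)}e\ge\frac{B_0}q,\qquad F_k(t)\ge\frac{qn_r}{x_k^*+qb_r+t}.
\]
In particular $t\ge\tau$ and $qB(t)\ge s\ell$. Apply Proposition~\ref{pr:curv} at $x=\wh x$, with $y_k$ proportional to $\sqrt{F_k(t)}|\Delta_k|$ and $\sum_ky_k^2=c_0s\ell$. By \eqref{out}, $\sum_kF_k(t)\Delta_k^2\lesssim s\ell$, and the result follows.\hfill$\square$

\subsection{Proof of Proposition~\ref{pr:lower}}
By \cite[Lemma 4.10]{Massart}, there is a family $\mathcal S$ of $s$-element subsets of $\{1,\dots,p\}$ with $\log|\mathcal S|\ge0.233\,s\log(p/s)$ and pairwise symmetric differences of size at least $s/2$. Consider the signals $\epsilon\1_S$ for $S\in\mathcal S$, where
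\[
\epsilon=0.05\min\{1,\ s\log(p/s)/n\}.
\]
As a reference, take the law under which $A$ is unchanged and the $Y_i$ are independent Poisson variables with constant mean $\mu_0=\epsilon s\,\E\alpha$. The Kullback--Leibler divergence from each hypothesis to this law is at most
\[
n\,\E\frac{(\mu-\mu_0)^2}{\mu_0}=n\epsilon\,\frac{\Var(\alpha)}{\E\alpha}\le n\epsilon .
\]
By Fano's inequality, every test of $S$ errs with average probability at least $1-(n\epsilon+\log2)/\log|\mathcal S|\ge1/2$.

For $S\ne S'$, let $U=\langle a,\1_S-\1_{S'}\rangle$ and $V=\langle a,\1_S+\1_{S'}\rangle$. Since $sq\ge1$,
\[
\E U^2\ge\kappa sq/2,\qquad \E U^4\le14(sq)^2,\qquad \E V\le2sq .
\]
By the Paley--Zygmund and Markov inequalities, $U^2/V\gtrsim_\kappa1$ on an event of probability $\gtrsim_\kappa1$. The squared difference of the square roots of the two intensities is at least $\epsilon U^2/(2V)$. Therefore $h^2(\epsilon\1_S,\epsilon\1_{S'})\gtrsim_\kappa\epsilon$. As $h$ satisfies the triangle inequality, an estimator with error below half of this separation would identify $S$. The result follows.\hfill$\square$

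\section{Validation of assumptions for the random convolution model of Section~\ref{sec:conv}}
We prove Theorem~\ref{th:conv}. Let $S$ be the support of $x^*$.

\paragraph{The design.}
Some site carries more than $r$ parents with probability at most $p(m/p)^{r+1}\le p^{-2}$.

Call parent $i$ \emph{bad for $k$} if $U_i+k=U_{i'}+l$ for some parent $i'$ and some $l\in S\setminus\{k\}$. Necessarily $i'\ne i$. Given $U_1,\dots,U_{i-1}$, this happens for some $i'<i$ with probability at most $sm/p\le1/16$. The number of such $i$ is therefore dominated by a binomial variable, and exceeds $m/4$ with probability at most $e^{-m/15}$ by Hoeffding's inequality. The same holds for $i'>i$, by reversing the order. If $C_1\ge45$, a union bound shows that, with probability at least $1-p^{-2}$, at most $m/2$ parents are bad for each $k$.

Condition on parents for which both properties hold. Replace $A$ by $A/r$ and $x^*$ by $rx^*$, keeping the same notation. The entries of $A$ now lie in $[0,1]$, and each column sums to $m'=m/r$. At least half of the sum of column $k$ comes from rows on which all columns in $S\setminus\{k\}$ vanish.

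\paragraph{Weights.}
Take
\[
j=1,\qquad \tau=C_1\ell/m'\le1,\qquad w_k=2\sqrt{\ell m'/(x_k^*+\tau)} .
\]
Since $I_k\le m'/(x_k^*+\tau)$, Assumption Weights holds. At most $sm$ rows have $\mu_v>0$, so $N_\tau\le\tau sm=C_1rs\ell$.

\paragraph{Curvature.}
Let $\beta=4K$ and $C_1\ge144\beta^2$. Define a test vector by
\begin{itemize}
\item $z_v=1/3$ if $\mu_v=0$;
\item $z_v=\sign(\Delta_l)\,\beta w_l/m'$ if $l$ is the only index in $S$ with $a_{vl}>0$;
\item $z_v=0$ otherwise.
\end{itemize}
In the second case $\mu_v\le x_l^*$, so
\[
|z_v|\le\frac16\sqrt{\frac{\tau}{x_l^*+\tau}}\le\frac16\sqrt{\frac\tau{\mu_v+\tau}} .
\]
Thus \eqref{adm} holds with $t=\tau$. The cost is at most $\sum_{l\in S}m'x_l^*(\beta w_l/m')^2\le4\beta^2s\ell$.

For $l\in S$ we have $\Delta_l\sum_vz_va_{vl}\ge\beta w_l|\Delta_l|/2$. For $k\notin S$ we have $\Delta_k\ge0$ and $w_k=2m'/\sqrt{C_1}$, and
\[
\sum_vz_va_{vk}\ge\frac13\cdot\frac{m'}2-\frac16\cdot\frac{m'}2=\frac{m'}{12}\ge\frac{\beta w_k}2 .
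\]
The gain is therefore at least $\frac\beta2\sum_kw_k|\Delta_k|\ge K\|\Delta\|_w$. By Lemma~\ref{le:test}, Assumption Curvature$(K,R)$ holds with $R$ a constant multiple of $rs\ell$, which we take larger than $N_\tau+\ell$.

Theorem~\ref{th:general} now gives $H^2(\wh x,x^*)\lesssim rs\ell$ and $\|\wh x-x^*\|_w\lesssim rs\ell$, with conditional probability at least $1-p^{-2}$. In the original scaling, the second bound implies
\[
\sqrt{\ell m}\sum_k\frac{|\wh x_k-x_k^*|}{\sqrt{x_k^*+C_1\ell/m}}\lesssim rs\ell ,
\]
which completes the proof.\hfill$\square$

\end{document}
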